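\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tp}{\operatorname{t}}

\begin{document}

\title[Holomorphic rigidity of noncommutative domains]
{Holomorphic rigidity of noncommutative domains}
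\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the free holomorphic structure of a bounded noncommutative domain is determined by classical complex geometry. Let $\Omega$ and $\Omega'$ be bounded noncommutative domains in $n$ variables, let $\Omega(k)$ denote the set of $k\times k$ matrix points of $\Omega$, and let $p>\max\{n,3\}$. We prove that every biholomorphic map $\Omega(p)\to\Omega'(p)$, in the sense of several complex variables, belongs, after composition with an automorphism, to a family of biholomorphic maps $\Omega(k)\to\Omega'(k)$, $k\leq p$, which preserves direct sums. If $\Omega(1)$ is not a product, then this family or its transpose is free. No convexity, symmetry, or boundary regularity is assumed.

As a consequence, two circular noncommutative domains have biholomorphic levels if and only if they are free biholomorphic equivalent, up to transposing a direct factor. In particular, a finite dimensional operator space $E$ is determined, with the same ambiguity, by the isometry classes of the Banach spaces $M_p(E)$. For Popescu's polynomial domains ${\bf D}_f^m$ in $n\geq 2$ variables, we prove that a single classical domain $\Int{\bf D}_f^m(\CC^p)$, with $p$ explicit, is a complete invariant for free biholomorphic equivalence.
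\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Noncommutative domains and equivariant biholomorphic maps
\item[2.] The automorphism group of a matrix level
\item[3.] Biholomorphic maps between matrix levels
\item[4.] Free biholomorphic classification by matrix levels
\item[5.] Classification of the domains ${\bf D}_f^m$ by a single level
\end{enumerate}
\quad References
}

\section*{Introduction}

In \cite{Po}, Popescu studied the free biholomorphic classification of the noncommutative domains
$$
{\bf D}_f^m(\cH):=\{X\in B(\cH)^n:\ (\id-\Phi_{f,X})^s(I)\geq 0 \ \text{ for } 1\leq s\leq m\},
$$
where $f=\sum_{|\alpha|\geq1}a_\alpha Z_\alpha$ is positive regular and $\Phi_{f,X}(Y):=\sum a_\alpha X_\alpha YX_\alpha^*$. He showed that it is the same problem as the classification of the associated operator algebras. One of his main tools is the passage to matrices. A free biholomorphic map restricts, for every $p$, to a biholomorphic map between the classical domains $\Int{\bf D}_f^m(\CC^p)$ and $\Int{\bf D}_g^l(\CC^p)$ in $\CC^{np^2}$ (\cite[Theorem 4.3]{Po}). Thus every invariant from several complex variables is an obstruction to free equivalence. Arias and Latr\'emoli\`ere (\cite{ArL1}, \cite{ArL2}) used such obstructions, together with the theorem of Sunada \cite{Su}, to classify noncommutative domain algebras.

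Free biholomorphic maps have since been studied between noncommutative versions of symmetric domains \cite{MT}, free spectrahedra (\cite{AHKM}, \cite{HKMV}), and operator balls and their subvarieties (\cite{SaS}, \cite{SSSS}). In these results the map is assumed to be free. That is, it is defined on matrices of all sizes and preserves direct sums and similarities. This leaves open the converse of Popescu's observation. \emph{If the matrix levels of two noncommutative domains are biholomorphic, by maps which are unrelated to each other and to the matrix structure, must the domains be free biholomorphic equivalent?} In other words, is the rigidity of free maps a property of the class of maps, or of the domains themselves?

The present paper answers this question for arbitrary bounded noncommutative domains. By such a domain we mean a sequence $\Omega=\{\Omega(k)\}_{k\geq1}$ of bounded domains $\Omega(k)\subset M_k^n$ which is invariant under unitary equivalence, direct sums, and direct summands. Examples are the interiors of bounded free spectrahedra, the unit balls of finite dimensional operator spaces, and Popescu's polynomial domains. There is one evident obstruction, since the transpose map is biholomorphic but not free. We show that, for large levels, it accounts for the whole difference between the two notions of equivalence.

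In Section 1, we prove that a biholomorphic map between two levels which commutes with orthogonal conjugation must preserve direct sums. In Section 2, we determine the weights of the conjugation action of $SU(p)$ on the Lie algebra of $\Aut(\Omega(p))$.

Section 3 contains the main result (see Theorem \ref{main}). Let $p>\max\{n,3\}$ and let $\varphi:\Omega(p)\to\Omega'(p)$ be any biholomorphic map. We find an automorphism $\gamma$ in the identity component of $\Aut(\Omega(p))$ and biholomorphic maps $F_k:\Omega(k)\to\Omega'(k)$, $k\leq p$, such that
$$
F_p=\varphi\circ\gamma\quad\text{ and }\quad F_{k+l}(X\oplus Y)=F_k(X)\oplus F_l(Y),\qquad k+l\leq p.
$$
Unless all the levels $\Omega(k)$ with $k\leq p/2$ are products, either $\{F_k\}$ or its transpose commutes with unitary conjugation, and so is free. In particular, the complex manifold $\Omega(p)$ determines all the lower levels. The conclusion can fail when $p=n/2$ (see Example \ref{ex1}).

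In Section 4, we pass to all levels at once. Under a mild condition on the automorphism groups, which cannot be omitted, equivalence of infinitely many levels implies free equivalence up to transposition (see Theorem \ref{all-levels}). For circular domains no condition is needed (see Theorem \ref{circular}). This gives an analogue, for finite dimensional operator spaces, of Kadison's decomposition \cite{Ka} of an isometry of $C^*$-algebras.

In Section 5, we return to the domains of \cite{Po}. If $f$ and $g$ are polynomials in $n\geq2$ indeterminates and
$$
p>\max\{3,\ n,\ m\deg f,\ l\deg g\},
$$
we prove that ${\bf D}_f^m(\cH)$ and ${\bf D}_g^l(\cH)$ are free biholomorphic equivalent if and only if $\Int{\bf D}_f^m(\CC^p)$ and $\Int{\bf D}_g^l(\CC^p)$ are biholomorphic (see Theorem \ref{popescu}).

Several ideas in the proof come from earlier work. The plan of conjugating two compact subgroups inside an automorphism group is Sunada's \cite{Su}; we apply it to $SU(p)$ in place of a torus. Lemma \ref{product} is a version of H.~Cartan's theorem on automorphisms of products. Lemma \ref{simple} is a special case of the theory of root graded Lie algebras of Berman and Moody \cite{BM}, for which we include a direct proof. Maps which preserve direct sums and orthogonal conjugation were studied by Klep and \v Spenko \cite{KS}.

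\section{Noncommutative domains and equivariant biholomorphic maps}

In this section we fix the notation, recall the classical results that we need, and show that equivariant biholomorphic maps preserve direct sums.

Let $M_k$ be the algebra of complex $k\times k$ matrices, with matrix units $e_{ij}$, and identify $M_k^n$ with $\CC^n\otimes M_k$. We write $\tp$ for the transpose map $X\mapsto X^t$. Transposition, conjugation, and direct sums of $n$-tuples are taken coordinatewise. A \emph{noncommutative domain} in $n$ variables is a sequence $\Omega=\{\Omega(k)\}_{k\geq1}$ of nonempty bounded connected open sets $\Omega(k)\subset M_k^n$ such that
\begin{enumerate}
\item[(D1)] $\sigma(u)X:=uXu^*\in\Omega(k)$ for all $X\in\Omega(k)$ and $u\in U(k)$;
\item[(D2)] $X\oplus Y\in\Omega(k+l)$ if and only if $X\in\Omega(k)$ and $Y\in\Omega(l)$.
\end{enumerate}
The \emph{scalar points} of $\Omega(k)$ are the points $aI:=a\otimes I_k$, where $a\in\Omega(1)$. The transposed domain is given by $\Omega^t(k):=\{X^t:\ X\in\Omega(k)\}$.

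Let $1\leq p\leq\infty$. An \emph{$O$-free biholomorphism of height $p$} from $\Omega$ onto $\Omega'$ is a family of biholomorphic maps $F_k:\Omega(k)\to\Omega'(k)$, $k\leq p$, such that
$$
F_{k+l}(X\oplus Y)=F_k(X)\oplus F_l(Y)\quad\text{ and }\quad F_k(uXu^*)=uF_k(X)u^*
$$
whenever $k+l\leq p$, respectively $u\in O(k)$. We call it \emph{free} if the second relation holds for all $u\in U(k)$.

This agrees with the usual terminology (\cite{HKM}, \cite{KVV}). Indeed, let $F$ be free. By analytic continuation, $F_k(SXS^{-1})=SF_k(X)S^{-1}$ for all $S\in GL_k$ close to $I$. Suppose that $X\in\Omega(k)$, $Y\in\Omega(l)$, $k+l\leq p$, and $X_iR=RY_i$ for all $i$. Then $\left(\begin{smallmatrix}I&\epsilon R\\0&I\end{smallmatrix}\right)$ commutes with $X\oplus Y$. For small $\epsilon$ it therefore commutes with $F_k(X)\oplus F_l(Y)$, that is, $F_k(X)R=RF_l(Y)$. Thus a free biholomorphism of infinite height respects all intertwinings. When such a map exists, we say that $\Omega$ and $\Omega'$ are \emph{free biholomorphic equivalent}.

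We use the following theorems of H.~Cartan on a bounded domain $D\subset\CC^N$ (see \cite{Na}). An automorphism which fixes a point, and has derivative $I$ there, is the identity; we refer to this as Cartan's uniqueness theorem. The group $\Aut(D)$ is a real Lie group acting smoothly and properly on $D$. Hence each isotropy group is compact, and the derivative embeds it in $GL_N$. Finally, a biholomorphic map between bounded circular domains containing $0$ is linear if it fixes $0$. We denote by $\Aut^0(D)$ the identity component of $\Aut(D)$.

We also use the following structure theorem (\cite[Chapter XV, Theorem 3.1]{Ho}). A Lie group $G$ with finitely many components has a compact subgroup $K$ which contains a conjugate of every compact subgroup. Moreover, there are a real representation $V$ of $K$ and a homeomorphism $K\times V\to G$ which is $K$-equivariant, where $K$ acts on $K$ and on $G$ by conjugation. In particular, $K$ is connected if $G$ is.

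\begin{lemma}\label{product}
Let $D=D_1\times\cdots\times D_r$ and $D'=D_1'\times\cdots\times D_r'$ be products of bounded domains, with coordinate projections $\Pi_j$ and $\Pi_j'$. Let $F:D\to D'$ be biholomorphic, let $z\in D$, and set $L:=F'(z)$.
\begin{enumerate}
\item[(i)] The operators $L^{-1}\Pi_i'L$ and $\Pi_j$ commute for all $i,j$.
\item[(ii)] If $\Gamma\subset\Aut(D)$ is a connected group fixing $z$, then $\gamma'(z)$ commutes with $\Pi_j$ for all $\gamma\in\Gamma$ and all $j$.
\item[(iii)] If $L\Pi_j=\Pi_j'L$ for all $j$, then $F$ is a product of biholomorphic maps $D_j\to D_j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the convex hull of the vectors $h'(0)$, where $h$ is a holomorphic map of the unit disc into $D$ with $h(0)=z$. It is a bounded balanced neighborhood of $0$, so it defines a norm $\|\cdot\|_z$. Derivatives of biholomorphic maps are isometries for these norms. The convex hull is the product of the corresponding sets for the factors. Hence each $\Pi_j$ is an $M$-projection, that is,
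$$
\|v\|_z=\max\{\|\Pi_jv\|_z,\ \|v-\Pi_jv\|_z\}\quad\text{ for all } v.
$$
The operator $L^{-1}\Pi_i'L$ is also an $M$-projection for this norm. Any two $M$-projections on a Banach space commute (\cite[Theorem I.1.10]{HWW}), which proves (i). It follows that a finite dimensional space has only finitely many $M$-projections. Therefore the continuous map $\gamma\mapsto\gamma'(z)^{-1}\Pi_j\gamma'(z)$ is constant on $\Gamma$, which proves (ii).

The Bergman metrics of $D$ and $D'$ are the Riemannian products of those of the factors, and $F$ is an isometry. Hence $\Pi_j$ and $(F')^{-1}\Pi_j'F'$ are parallel tensor fields on $D$. In case (iii) they agree at $z$, so they agree everywhere. Thus the $j$-th component of $F$ depends only on the $j$-th variable.
\end{proof}

\begin{theorem}\label{equivariant}
Let $\Omega$ and $\Omega'$ be noncommutative domains in $n$ variables and let $p\geq3$. If a biholomorphic map $F:\Omega(p)\to\Omega'(p)$ commutes with conjugation by $O(p)$, then $F=F_p$ for a unique $O$-free biholomorphism $\{F_k\}$ of height $p$. For each $a\in\Omega(1)$ there are $A,B\in\End(\CC^n)$ such that
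\begin{equation}\label{AB}
F_k'(aI)=A\otimes\id+B\otimes\tp,\qquad k\leq p.
\end{equation}
If $F$ commutes with conjugation by $U(p)$, then $\{F_k\}$ is free and $B=0$.
\end{theorem}

\begin{proof}
By (D2), the following subsets of $\Omega(p)$ are fixed point sets:
\begin{itemize}
\item the set of scalar points, for the group $O(p)$;
\item the set $\Omega(1)^p$ of diagonal points, for the diagonal sign matrices;
\item the set $\Omega(k)\times\Omega(p-k)$ of block diagonal points, for $I_k\oplus(-I_{p-k})$.
\end{itemize}
Hence $F$ maps each of them biholomorphically onto the corresponding subset of $\Omega'(p)$.

Fix $a\in\Omega(1)$ and let $L:=F'(aI)$. The scalar matrices, the symmetric matrices of trace zero, and the skew-symmetric matrices are inequivalent irreducible representations of $O(p)$. By Schur's lemma, $L$ acts on the three corresponding summands of $\CC^n\otimes M_p$ as $L_0\otimes\id$, $L_1\otimes\id$, and $L_2\otimes\id$, with $L_0,L_1,L_2\in GL_n$. We claim that $L_0=L_1$.

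Identify the diagonal tuples with $\CC^n\otimes\CC^p$, and let $Q$ be the $p\times p$ matrix with all entries equal to $1/p$. The restriction of $L$ to the diagonal tuples is
$$
T=(L_1\otimes I)(I+N\otimes Q),\qquad N:=L_1^{-1}L_0-I.
$$
Define $N'$ by $I+N'=(I+N)^{-1}$. If $\Pi_1$ is the first coordinate projection, then
$$
T^{-1}\Pi_1T=(I+N'\otimes Q)\,\Pi_1\,(I+N\otimes Q),
$$
and the $(i,j)$ block of this operator is $(\delta_{i1}I+N'/p)(\delta_{1j}I+N/p)$. By Lemma \ref{product}(i), applied to the restriction of $F$ to $\Omega(1)^p$, the blocks with $i\neq j$ vanish. The $(2,3)$ block gives $N'N=0$. The $(1,2)$ block then gives $N=0$, as claimed.

Consequently, $L=A\otimes\id+B\otimes\tp$, where $A:=(L_1+L_2)/2$ and $B:=(L_1-L_2)/2$. This operator preserves each diagonal block. By Lemma \ref{product}(iii), for $1\leq k<p$ there are biholomorphic maps $F_k$ and $G_{p-k}$ such that
$$
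F(X\oplus Y)=F_k(X)\oplus G_{p-k}(Y),\qquad X\in\Omega(k),\ Y\in\Omega(p-k).
$$
Conjugating by a permutation matrix shows that $G_{p-k}=F_{p-k}$. Conjugating by $u\oplus I$ shows that $F_k$ commutes with $O(k)$, and with $U(k)$ if $F$ commutes with $U(p)$.

Now let $X\in\Omega(k)$, $Y\in\Omega(l)$, and $Z\in\Omega(p-k-l)$. The tuple $F(X\oplus Y\oplus Z)$ is block diagonal with first block $F_k(X)$. Permuting the blocks, we see that its second block is $F_l(Y)$. Hence $F_{k+l}(X\oplus Y)=F_k(X)\oplus F_l(Y)$. Uniqueness is clear, and \eqref{AB} follows by restricting $L$ to the upper left corner. Finally, $\tp$ does not commute with conjugation by $U(p)$, so $B=0$ if $F$ commutes with $U(p)$.
\end{proof}

\section{The automorphism group of a matrix level}

In this section we show that property (D2) severely restricts the position of the group $\sigma(SU(p))$ in $\Aut(\Omega(p))$.

Let $\epsilon_1,\ldots,\epsilon_p$ be the weights of the standard representation of $SU(p)$. The roots are the weights $\epsilon_i-\epsilon_j$, $i\neq j$. We call a representation of $SU(p)$ \emph{small} if each of its nonzero weights is a root. A real representation is small if its complexification is. For instance, the conjugation action on $M_p^n$ is small.

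\begin{theorem}\label{small}
Let $\Omega$ be a noncommutative domain, let $p\geq2$, and let $\fg$ be the Lie algebra of $\Aut(\Omega(p))$. Then the representation $\operatorname{Ad}\circ\,\sigma$ of $SU(p)$ on $\fg$ is small.
\end{theorem}

\begin{proof}
Fix a scalar point $aI$ and let $\fh$ be the Lie algebra of its isotropy group. Evaluation of vector fields at $aI$ embeds $\fg/\fh$ equivariantly in $M_p^n$, so $\fg/\fh$ is small. It remains to consider $\fh$, which we regard as a real subspace of $\End(\CC^n\otimes M_p)$. Its elements are skew-hermitian for some inner product, so its complexification is $\fh+i\fh$.

For $A\in\fh$ and $Q,R\in M_p$, define $c_A(Q,R)\in\End(\CC^n)$ by
$$
c_A(Q,R)v:=(\id\otimes\operatorname{tr})\big[(I\otimes Q)\,A(v\otimes R)\big].
$$
We first show that $c_A(e_{11},e_{22})=0$. Averaging $A$ over the diagonal torus does not change this operator, so we may assume that $A$ commutes with the torus. Then the one-parameter group generated by $A$ preserves the fixed point set $\Omega(1)^p$ of the torus, and it fixes $aI$. By Lemma \ref{product}(ii), $A$ maps $\CC^n\otimes e_{22}$ into itself. Hence $c_A(e_{11},e_{22})=0$.

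Since $\fh$ is invariant under conjugation, we get
\begin{equation}\label{cA}
c_A(ue_{11}u^{-1},ue_{22}u^{-1})=0,\qquad A\in\fh,
\end{equation}
for all $u\in U(p)$. By analytic continuation, \eqref{cA} holds for all $u\in GL_p$.

Consider the variety of quadruples $(x,y,\xi,\eta)$ of vectors in $\CC^p$ such that $y^t\xi=0$ and $\eta^tx=0$. It is a product of two irreducible quadrics, so the quadruples with $y^tx\neq0$ and $\eta^t\xi\neq0$ are dense in it. For these, $xy^t$ and $\xi\eta^t$ are multiples of rank one idempotents which annihilate each other. They are therefore simultaneously similar to multiples of $e_{11}$ and $e_{22}$. By \eqref{cA} and continuity, $c_A(xy^t,\xi\eta^t)=0$ on the whole variety. In particular,
$$
c_A(e_{ji},e_{rs})=0\quad\text{ whenever } i\neq r \text{ and } j\neq s.
$$

The vector $c_A(e_{ji},e_{rs})v$ is the $(i,j)$ entry of $A(v\otimes e_{rs})$. The corresponding component of $A$ has weight $\epsilon_i-\epsilon_j-\epsilon_r+\epsilon_s$. If $i=r$ or $j=s$, this weight is a root or zero. Hence $\fh+i\fh$ is small.
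\end{proof}

\begin{lemma}\label{simple}
Let $p\geq4$, let $\fk$ be a compact simple Lie algebra, and let $\rho:\su(p)\to\fk$ be a nonzero homomorphism such that $\operatorname{ad}\circ\,\rho$ is small. Then $\fk\simeq\su(N)$ for some $N$. Under any such identification, $\rho$ is a multiple of the standard representation or a multiple of its conjugate. In particular, $N\geq p$.
\end{lemma}

\begin{proof}
Extend $\rho$ to the complexifications. For $1\leq r\leq p-1$, let
$$
h_r:=\rho\big(e_{11}+\cdots+e_{rr}-\tfrac rpI\big).
$$
These elements are linearly independent, because $\rho$ is injective. Choose a Cartan subalgebra which contains them. Each root $\delta$ of $\fk$ restricts to $0$ or to a root of $\su(p)$. Hence the sequence $(\delta(h_1),\ldots,\delta(h_{p-1}))$ is, up to sign, the indicator function of an interval of integers, possibly empty.

Choose a positive system which contains all the roots with $\delta(h_1+\cdots+h_{p-1})>0$. Then every positive root takes the value $0$ or $1$ on each $h_r$. Applying this to the simple roots and to the highest root, we see that $h_r$ is the fundamental coweight of a simple root which has coefficient $1$ in the highest root. Thus there are at least $p-1\geq3$ such simple roots.

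By the tables in \cite{Bo}, either $\fk$ is of type $A$, or $p=4$, $\fk$ is of type $D$ and of rank at least $4$, and $h_1,h_2,h_3$ correspond to the three ends of the Dynkin diagram. In the latter case, the sum of the simple roots along the path which joins the ends corresponding to $h_1$ and $h_3$ is a root with values $(1,0,1)$. This is not the indicator function of an interval. Hence $\fk\simeq\su(N)$.

Regard $\rho$ as a representation on $\CC^N$. The difference of any two of its weights is a root or zero. Let $\lambda=\sum\lambda_i\epsilon_i$ be a nonzero weight. Comparing $\lambda$ with its images under transpositions gives $|\lambda_i-\lambda_j|\leq1$. Hence $\lambda=\sum_{i\in S}\epsilon_i$ for a proper nonempty subset $S$ of $\{1,\ldots,p\}$. If $2\leq|S|\leq p-2$, then two permutations of $\lambda$ differ by $\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$, which is not a root. So every weight has one of the forms $0$, $\epsilon_i$, or $-\epsilon_i$. These three kinds of weights are incongruent modulo the root lattice, so only one kind occurs. Since $\rho\neq0$, the lemma follows.
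\end{proof}

\section{Biholomorphic maps between matrix levels}

We now prove the main result of the paper. A complex manifold is called \emph{reducible} if it is biholomorphic to a product of two complex manifolds of positive dimension, and \emph{irreducible} otherwise.

\begin{theorem}\label{main}
Let $\Omega$ and $\Omega'$ be noncommutative domains in $n$ variables, let $p>\max\{n,3\}$, and let $\varphi:\Omega(p)\to\Omega'(p)$ be a biholomorphic map. Then there are $\gamma\in\Aut^0(\Omega(p))$ and an $O$-free biholomorphism $\{F_k\}$ of height $p$ from $\Omega$ onto $\Omega'$ such that
$$
\varphi\circ\gamma=F_p.
$$
If $\varphi$ maps a given scalar point to a scalar point, then $\gamma$ can be chosen to fix it. Moreover, for each $a\in\Omega(1)$ there is an idempotent $P\in\End(\CC^n)$ such that, with $L:=F_1'(a)$,
\begin{equation}\label{LP}
F_k'(aI)=LP\otimes\id+L(I-P)\otimes\tp,\qquad k\leq p,
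\end{equation}
and the following statements hold:
\begin{enumerate}
\item[(i)] if $P=I$, then $\{F_k\}$ is free;
\item[(ii)] if $P=0$, then $\{\tp\circ\,F_k\}$ is a free biholomorphism of height $p$ from $\Omega$ onto $(\Omega')^t$;
\item[(iii)] in all other cases, $\Omega(k)$ is reducible for every $k\leq p/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G:=\Aut^0(\Omega(p))$. We have two homomorphisms from $SU(p)$ to $G$, namely $\sigma$ and
$$
\tau(u):=\varphi^{-1}\circ\sigma(u)\circ\varphi.
$$
Replacing $\varphi$ by $\varphi\circ\gamma$, with $\gamma\in G$, replaces $\tau$ by $\gamma^{-1}\tau\gamma$. By Theorem \ref{small}, applied to $\Omega$ and to $\Omega'$, both homomorphisms act on the Lie algebra of $G$ by small representations.

\emph{Step 1. We bring $\tau$ to a normal form.} By the structure theorem quoted in Section 1, we may assume that the ranges of $\sigma$ and $\tau$ lie in one compact connected subgroup $K$ of $G$. If $\varphi$ maps a given scalar point to a scalar point, no conjugation is needed for this, and we let $K$ be the identity component of the isotropy group of that point. All further changes of $\varphi$ will be by elements of $K$.

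Write the Lie algebra of $K$ as the direct sum of its center and its simple ideals $\fk_j$. Let $K_j\subset K$ be the compact connected subgroup with Lie algebra $\fk_j$. Denote by $\sigma_j,\tau_j:\su(p)\to\fk_j$ the components of the derivatives of $\sigma$ and $\tau$. Their components in the center vanish, since $\su(p)$ is simple.

We claim that $\sigma_j=0$ if and only if $\tau_j=0$. Suppose that $\sigma_j=0$ and $\tau_j\neq0$. By Lemma \ref{simple},
\begin{equation}\label{dim}
\dim K_j\geq p^2-1\geq n^2+2n.
\end{equation}
Since $\sigma_j=0$, each element of $K_j$ commutes with $\sigma(U(p))=\sigma(SU(p))$. By Theorem \ref{equivariant}, it is the top component $H_p$ of a free automorphism $\{H_k\}$ of height $p$, and $H_p'(aI)=H_1'(a)\otimes\id$. By Cartan's uniqueness theorem, the homomorphism $H_p\mapsto H_1$ embeds $K_j$ in $\Aut(\Omega(1))$.

The isotropy groups of $K_j$ in $\Omega(1)$ are compact subgroups of $GL_n$, so they have dimension at most $n^2$. The orbits have dimension less than $2n$, because otherwise an orbit would be both open and compact. This contradicts \eqref{dim}. The reverse implication follows by interchanging $\Omega$ and $\Omega'$, and the claim is proved.

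If $\sigma_j\neq0$, then Lemma \ref{simple} applies to both $\sigma_j$ and $\tau_j$. Equivalent unitary representations on $\CC^N$ are conjugate under $SU(N)$. Hence, after conjugating $\tau$ by an element of $K_j$, we have either $\tau_j(\xi)=\sigma_j(\xi)$ for all $\xi\in\su(p)$, or $\tau_j(\xi)=\sigma_j(\bar\xi)$ for all $\xi\in\su(p)$. We do this for each $j$, and denote by $F=\varphi\circ\gamma$ the resulting map. Collecting the indices of the two kinds, and using that $SU(p)$ is simply connected, we obtain commuting homomorphisms $\alpha,\beta:SU(p)\to K$ such that
\begin{equation}\label{ab}
\sigma(u)=\alpha(u)\beta(u),\qquad \tau(u)=F^{-1}\sigma(u)F=\alpha(u)\beta(\bar u).
\end{equation}

\emph{Step 2. We compute $\alpha$ and $\beta$ at a scalar point.} Fix $a\in\Omega(1)$. By \eqref{ab}, $F$ commutes with $SO(p)$. This group acts irreducibly on $\CC^p$, so its fixed points are the scalar points. Hence $F(aI)$ is a scalar point, and $\tau(u)$ fixes $aI$ for all $u$.

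Let $\mathcal N$ be the group of all $v\in SU(p)$ such that $\beta(v)$ fixes $aI$. It is normal in $SU(p)$, since $\sigma(u)\beta(v)\sigma(u)^{-1}=\beta(uvu^{-1})$. It contains $u^{-1}\bar u$ for every $u$, since $\sigma(u)^{-1}\tau(u)=\beta(u^{-1}\bar u)$. Thus $\mathcal N$ is not central, and so $\mathcal N=SU(p)$. Therefore both $\alpha$ and $\beta$ fix $aI$.

Their derivatives at $aI$ define a representation of $SU(p)\times SU(p)$ on $M_p^n$. Let $W_1\otimes W_2$ be an irreducible summand. By \eqref{ab}, both $W_1\otimes W_2$ and $W_1\otimes\overline{W_2}$ are small representations of $SU(p)$.

Suppose that $W_1$ and $W_2$ are both nontrivial. Then the sum of their highest weights is the only dominant root $\epsilon_1-\epsilon_p$. Hence one of them is the standard representation and the other is its conjugate. But then $W_1\otimes\overline{W_2}$ has the weight $2\epsilon_1$ or $-2\epsilon_1$, which is not a root. Thus, on each summand, either $\alpha$ or $\beta$ acts trivially, and the other one acts as $\sigma$.

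The $\sigma$-invariant subspaces of $\CC^n\otimes\fsl_p$ have the form $E\otimes\fsl_p$. Consequently, there is a decomposition $\CC^n=E_+\oplus E_-$ such that $\beta$ acts trivially on $E_+\otimes\fsl_p$, $\alpha$ acts trivially on $E_-\otimes\fsl_p$, and both act trivially on $\CC^n\otimes I$. If $P$ is the idempotent with range $E_+$ and kernel $E_-$, then
\begin{equation}\label{dab}
\begin{split}
\alpha(u)'(aI)(v\otimes X)&=Pv\otimes uXu^*+(I-P)v\otimes X,\\
\beta(u)'(aI)(v\otimes X)&=Pv\otimes X+(I-P)v\otimes uXu^*.
\end{split}
\end{equation}

By Cartan's uniqueness theorem, $\alpha$ and $\beta$ are trivial on the center of $SU(p)$. Hence they extend to homomorphisms of $U(p)$ which are trivial on the scalars, and \eqref{ab} and \eqref{dab} hold for all $u\in U(p)$. In particular, $F$ commutes with $O(p)$. By Theorem \ref{equivariant}, $F=F_p$ for an $O$-free biholomorphism $\{F_k\}$ of height $p$.

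The operator $A\otimes\id+B\otimes\tp$ in \eqref{AB} intertwines the derivative of $\tau(u)$ with conjugation by $u$. By \eqref{dab}, this forces $B=0$ on $E_+$ and $A=0$ on $E_-$. Since $A+B=L$, we obtain \eqref{LP}.

If $P=I$, then $\beta$ is trivial by Cartan's uniqueness theorem, so $F$ commutes with $U(p)$. If $P=0$, then $\alpha$ is trivial, so $F(uXu^*)=\bar uF(X)u^t$ and $\tp\circ\,F$ commutes with $U(p)$. Items (i) and (ii) now follow from Theorem \ref{equivariant}.

\emph{Step 3. We prove \emph{(iii)}.} Let $k\leq p/2$, and set $M:=\Omega(k)$ and $b:=aI_k$. Let $T$ be the group of unitary matrices $\zeta_1I_k\oplus\zeta_2I_k\oplus\zeta_3I_{p-2k}$. The fixed point set of $\sigma(T)$ is
$$
Z:=M\times M\times\Omega(p-2k),
$$
where the last factor is omitted if $p=2k$. For $u\in T$, the automorphisms $\alpha(u)$ and $\beta(u)$ commute with $\sigma(T)$, so they preserve $Z$. By \eqref{dab} and Cartan's uniqueness theorem, they are the identity on $Z$. Hence $Z$ is the fixed point set of the group $\alpha(T)\beta(T)$.

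Let $w$ be the permutation matrix which interchanges the first two blocks. Since $w$ normalizes $T$, the automorphism $\alpha(w)$ preserves $Z$. By \eqref{dab} and Lemma \ref{product}(iii), it induces an automorphism $\psi$ of $M\times M$. This automorphism fixes $(b,b)$, and its derivative there interchanges the $E_+\otimes M_k$ components of the two variables and fixes their $E_-\otimes M_k$ components. Since $\alpha(w)$ commutes with $\sigma(w)$, the map $\psi$ commutes with the flip. So $\psi$ preserves the diagonal of $M\times M$, and it is the identity there by Cartan's uniqueness theorem.

Denote by $x*y$ the first component of $\psi(x,y)$. Then $x*x=x$. Let $\psi_{ij}$ be the automorphism of $M^3$ which acts as $\psi$ on the variables $i$ and $j$. The automorphisms
$$
\psi_{13}\circ\psi_{12},\qquad \psi_{23}\circ\psi_{13},\qquad \psi_{12}\circ\psi_{23}
$$
fix $(b,b,b)$ and have the same derivative there, so they are equal. Comparing their first components, we get
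$$
(x*y)*z=x*z=x*(y*z),\qquad x,y,z\in M.
$$
Hence $x\mapsto x*b$ and $x\mapsto b*x$ are holomorphic retractions of $M$. Their ranges $M_-$ and $M_+$ are connected submanifolds, with tangent spaces $E_-\otimes M_k$ and $E_+\otimes M_k$ at $b$. The map $x\mapsto(x*b,\,b*x)$ is biholomorphic from $M$ onto $M_-\times M_+$, with inverse $(x,y)\mapsto x*y$. If $P\neq0$ and $P\neq I$, both factors have positive dimension.
\end{proof}

\begin{corollary}\label{lower}
Let $\Omega$ and $\Omega'$ be noncommutative domains in $n$ variables and let $p>\max\{n,3\}$.
\begin{enumerate}
\item[(i)] If $\Omega(p)$ and $\Omega'(p)$ are biholomorphic, then so are $\Omega(k)$ and $\Omega'(k)$ for all $k\leq p$.
\item[(ii)] Assume that $\Omega(k)$ is irreducible for some $k\leq p/2$. Then $\Omega(p)$ and $\Omega'(p)$ are biholomorphic if and only if there is a free biholomorphism of height $p$ from $\Omega$ onto $\Omega'$ or onto $(\Omega')^t$.
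\end{enumerate}
\end{corollary}

The next example shows that $p$ must grow linearly with $n$. We make no claim about the range $n/2<p\leq n$, or about $p=2,3$ when $p>n$.

\begin{example}\label{ex1}
{\rm Let $p\geq2$ and $n=2p$. Let $\Omega(k)$ be the set of all $X\in M_k^{2p}$ such that $\|\sum_jc_jX_j\|<1$ for all unit vectors $c\in\CC^{2p}$. Let $\Omega'(k)$ be the set of all $(Y,Z)\in M_k^p\times M_k^p$ such that
$$
\left\|\begin{pmatrix}\sum_jc_jY_j\\ \sum_jc_jZ_j\end{pmatrix}\right\|<1\quad\text{ for all unit vectors } c\in\CC^p.
$$
Up to the order of the variables, both $\Omega(p)$ and $\Omega'(p)$ are the open unit ball of the space of trilinear forms on $\CC^{2p}\times\CC^p\times\CC^p$. Hence they are biholomorphic. On the other hand, $\Omega(1)$ is a Euclidean ball, while $\Omega'(1)$ is the unit ball of $2\times p$ matrices. These are not biholomorphic.}
\end{example}

\section{Free biholomorphic classification by matrix levels}

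In this section we pass from finite to infinite height, first for general domains and then for circular ones.

\begin{theorem}\label{all-levels}
Let $\Omega$ and $\Omega'$ be noncommutative domains. Assume either that $\Aut(\Omega(1))$ is compact, or that $\Aut(\Omega(p))$ has finitely many components for infinitely many $p$. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\Omega(p)$ and $\Omega'(p)$ are biholomorphic for infinitely many $p$;
\item[(ii)] there is an $O$-free biholomorphism of infinite height from $\Omega$ onto $\Omega'$.
\end{enumerate}
If some level of $\Omega$ is irreducible, they are also equivalent to
\begin{enumerate}
\item[(iii)] $\Omega$ is free biholomorphic equivalent to $\Omega'$ or to $(\Omega')^t$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that each of (ii) and (iii) implies (i). Assume (i). To prove (ii), let $C_p:=O(p)$ and let $\cF_p$ be the set of $O$-free biholomorphisms of height $p$ from $\Omega$ onto $\Omega'$. To prove (iii), let $C_p:=U(p)$ and let $\cF_p$ be the set of free ones. In the latter case we replace $\Omega'$ by $(\Omega')^t$ if necessary. By Theorem \ref{main}, $\cF_p$ is nonempty for infinitely many $p$, and hence for all $p$.

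For $p\geq3$, let $Z_p$ be the centralizer of $\sigma(C_p)$ in $\Aut(\Omega(p))$. By Theorem \ref{equivariant}, it is the group of $O$-free (resp.~free) automorphisms of height $p$. So it acts simply transitively on $\cF_p$. Truncation is a continuous homomorphism $Z_{p+1}\to Z_p$. It is injective, by \eqref{AB} and Cartan's uniqueness theorem.

The Lie group $Z_p$ has finitely many components for infinitely many $p$. Indeed, if $\Aut(\Omega(1))$ is compact, then the $Z_p$-orbit of a scalar point is relatively compact in $\Omega(p)$. As the action is proper, $Z_p$ is compact. Suppose instead that $\Aut(\Omega(p))$ has finitely many components. In the decomposition $K\times V$ of Section 1, we may assume that $K$ contains $\sigma(C_p)$. Then $Z_p$ is homeomorphic to the product of a closed subgroup of $K$ and a subspace of $V$.

The dimension of $Z_p$ is nonincreasing, so it is eventually constant. From then on, truncation is an isomorphism between the identity components and is injective on the component groups. These groups are eventually finite, so their orders are eventually constant. Thus $Z_{p+1}\to Z_p$ is bijective for all large $p$, and hence so is the truncation $\cF_{p+1}\to\cF_p$. Any element of $\cF_p$, with $p$ large, therefore extends to infinite height.
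\end{proof}

Without a condition on the automorphism groups, Theorem \ref{all-levels} fails.

\begin{example}
{\rm We work in one variable, inside the matrix half-planes $\{X:\operatorname{Im}X>0\}$; the Cayley transform makes the domains bounded. Let $J_k$ be the nilpotent Jordan block of size $k$. Given a sequence of integers $s=\{s_k\}_{k\geq2}$, let $\Omega_s$ consist of the matrices with $\operatorname{Im}X>0$ which have no direct summand unitarily equivalent to
$$
(i+r)I+\tfrac12J_k,\qquad k\geq2,\quad r\in s_k+k!\,\ZZ.
$$
At each level we have removed a locally finite union of closed semialgebraic sets of real codimension at least $2$. So $\Omega_s$ is a noncommutative domain, and $\Omega_s^t=\Omega_s$. Take $s_k:=1!+\cdots+(k-1)!$. Translation by $s_p$ is a free biholomorphism of height $p$ from $\Omega_0$ onto $\Omega_s$, for every $p\geq2$.

Suppose that there is a free biholomorphism of infinite height between these domains. Its first component is an automorphism $\chi$ of the half-plane. The other components agree with $X\mapsto\chi(X)$ on normal matrices, and hence everywhere. Comparing the irreducible matrices which were removed, we get $\chi(i+k!\,\ZZ)=i+s_k+k!\,\ZZ$ for all $k\geq2$. Thus $\chi$ preserves the line $\operatorname{Im}z=1$, and is the translation by an integer congruent to $s_k$ modulo $k!$ for all $k$. There is no such integer.}
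\end{example}

A noncommutative domain is \emph{circular} if each level contains $0$ and is invariant under multiplication by unimodular scalars. We need the theorem of Braun, Kaup, and Upmeier \cite{BKU} that two bounded circular domains containing $0$ are linearly equivalent if they are biholomorphic. Given a decomposition $\CC^n=E_+\oplus E_-$, we write the elements of $M_k^n$ as pairs $(X,Y)$, with $X\in E_+\otimes M_k$ and $Y\in E_-\otimes M_k$. We set $\Omega_\pm(k):=\Omega(k)\cap(E_\pm\otimes M_k)$.

\begin{theorem}\label{circular}
Let $\Omega$ and $\Omega'$ be circular noncommutative domains in $n$ variables.
\begin{enumerate}
\item[(i)] If $p>\max\{n,3\}$, then $\Omega(p)$ and $\Omega'(p)$ are biholomorphic if and only if there are $L\in GL_n$ and a decomposition $\CC^n=E_+\oplus E_-$ such that the map
$$
\Lambda(X,Y):=(L\otimes\id)(X,Y^t)
$$
takes $\Omega(k)$ onto $\Omega'(k)$ for all $k\leq p$. In this case, $\Omega(k)=\Omega_+(k)\times\Omega_-(k)$ for all $k\leq p/2$.
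\item[(ii)] The levels $\Omega(p)$ and $\Omega'(p)$ are biholomorphic for infinitely many $p$ if and only if there are $L\in GL_n$ and a decomposition $\CC^n=E_+\oplus E_-$ such that, at all levels,
$$
\Omega=\Omega_+\times\Omega_-\quad\text{ and }\quad \Omega'=(L\otimes\id)(\Omega_+\times\Omega_-^t).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The converse implications are clear. Assume that $\Omega(p)$ and $\Omega'(p)$ are biholomorphic. By \cite{BKU}, there is a biholomorphic map between them which fixes $0$. By Theorem \ref{main}, there is an $O$-free biholomorphism $\{F_k\}$ of height $p$ which fixes $0$. Each $F_k$ is linear, by Cartan's theorem. Hence $F_k=\Lambda$, by \eqref{LP}.

Next we show that $\Omega(k)=\Omega_+(k)\times\Omega_-(k)$ whenever $\Lambda$ takes $\Omega(2k)$ onto $\Omega'(2k)$. In that case $\Omega(2k)$ is invariant, for each $u\in U(2k)$, under $\sigma(u)$ and under the map
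$$
\Lambda^{-1}\sigma(u)\Lambda:(X,Y)\mapsto(uXu^*,\bar uYu^t).
$$
So it is invariant under $(X,Y)\mapsto(X,vYv^*)$, where $v:=u^*\bar u$. Let $w$ interchange the two blocks of size $k$, and take $u:=\frac{1+i}2I+\frac{1-i}2w$. Then $u$ is a symmetric unitary with $u^2=w$, so $v=w$. For $(X,Y)\in M_k^n$, property (D2) now gives
\begin{equation*}
\begin{split}
(X,Y)\in\Omega(k)&\iff(X\oplus0,\,Y\oplus0)\in\Omega(2k)\\
&\iff(X\oplus0,\,0\oplus Y)\in\Omega(2k)\iff(X,0),\,(0,Y)\in\Omega(k).
\end{split}
\end{equation*}
This proves (i).

To prove (ii), note that the linear bijections between two bounded domains containing $0$ form a compact set. By (i), for infinitely many $p$ we have maps
$$
\Lambda_p=L_pP_p\otimes\id+L_p(I-P_p)\otimes\tp
$$
which take $\Omega(k)$ onto $\Omega'(k)$ for all $k\leq p$. Using compactness at levels $1$ and $2$, we may assume that $L_p$ converges to some $L\in GL_n$ and that $P_p$ converges to an idempotent $P$. Using compactness at level $k$, we see that the limit $\Lambda$ takes $\Omega(k)$ onto $\Omega'(k)$, for every $k$. The preceding paragraph gives the product decomposition.
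\end{proof}

If $E$ is a finite dimensional operator space, then the open unit balls of the spaces $M_k(E)$ form a circular noncommutative domain. The transposed domain corresponds to the opposite operator space $E^{op}$. Theorem \ref{circular} therefore has the following consequence.

\begin{corollary}
Let $E$ and $F$ be finite dimensional operator spaces. The Banach spaces $M_p(E)$ and $M_p(F)$ are linearly isometric for infinitely many $p$ if and only if there are operator spaces $E_+$ and $E_-$, possibly zero, such that
$$
E\simeq E_+\oplus_\infty E_-\quad\text{ and }\quad F\simeq E_+\oplus_\infty E_-^{op}
$$
completely isometrically.
\end{corollary}

\section{Classification of the domains ${\bf D}_f^m$ by a single level}

In this section we apply the preceding results to Popescu's domains. For these, the transpose cannot occur, and one explicit level is enough.

Let $f=\sum_{|\alpha|\geq1}a_\alpha Z_\alpha$ be a positive regular polynomial in $n$ noncommuting indeterminates. This means that $a_\alpha\geq0$ for all words $\alpha$, and that the coefficients $a_1,\ldots,a_n$ of $Z_1,\ldots,Z_n$ are strictly positive. Set $\Omega_f^m(k):=\Int{\bf D}_f^m(\CC^k)$, and let $r(\Phi_{f,X})$ denote the spectral radius of $\Phi_{f,X}$.

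\begin{lemma}\label{interior}
A tuple $X\in M_k^n$ is in $\Omega_f^m(k)$ if and only if
\begin{equation}\label{strict}
r(\Phi_{f,X})<1\quad\text{ and }\quad(\id-\Phi_{f,X})^m(I)>0.
\end{equation}
Moreover, $\Omega_f^m$ is a circular noncommutative domain.
\end{lemma}

\begin{proof}
Write $\Phi_X:=\Phi_{f,X}$. For a positive definite matrix $K$, let $X_K:=K^{-1/2}XK^{1/2}$. Then
\begin{equation}\label{XK}
(\id-\Phi_{X_K})^m(I)=K^{-1/2}\big[(\id-\Phi_X)^m(K)\big]K^{-1/2}.
\end{equation}
Condition \eqref{strict} is open. It implies that $X\in{\bf D}_f^m(\CC^k)$, because $(\id-\Phi_X)^{-1}=\sum_j\Phi_X^j$ is a positive map.

Conversely, let $X$ be an interior point. Then $cX\in{\bf D}_f^m(\CC^k)$ for some $c>1$. Hence $\Phi_X(I)\leq c^{-2}I$ and $r(\Phi_X)<1$. By \eqref{XK}, we have $(\id-\Phi_X)^m(K)\geq0$ for all hermitian $K$ close to $I$. Since $(\id-\Phi_X)^m$ is invertible, it is an open map on the hermitian matrices. This gives \eqref{strict}.

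The levels are bounded, since $\sum_ia_iX_iX_i^*\leq I$. Circularity and properties (D1) and (D2) follow from \eqref{strict} and the formula $r(\Phi_X)=\lim_j\|\Phi_X^j(I)\|^{1/j}$. Finally, by \eqref{XK}, $\Omega_f^m(k)$ is the range of the continuous map
\begin{equation}\label{param}
(X,\Delta)\mapsto X_K,\qquad K:=(\id-\Phi_X)^{-m}(\Delta),
\end{equation}
defined for $r(\Phi_X)<1$ and $\Delta>0$. The set $\{X:r(\Phi_X)<1\}$ is starlike, so $\Omega_f^m(k)$ is connected.
\end{proof}

As in \cite{Po}, we let $\cH$ be a separable infinite dimensional Hilbert space, and we assume that the domains ${\bf D}_f^m(\cH)$ under consideration are starlike. This is automatic when $m=1$. Free biholomorphic equivalence of these domains is understood in the sense of \cite{Po}. We denote by $W^{(f)}$ the universal model of ${\bf D}_f^m$ on the full Fock space, and by $\cA_n({\bf D}_f^m)$ the unital norm closed algebra that it generates. We need three results from \cite{Po}.
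\begin{enumerate}
\item[(a)] If ${\bf D}_f^m(\cH)$ and ${\bf D}_g^l(\cH)$ are free biholomorphic equivalent, then $\Omega_f^m(p)$ and $\Omega_g^l(p)$ are biholomorphic for all $p$ (Theorem 4.3).
\item[(b)] The two domains are free biholomorphic equivalent if there is $U\in GL_n$ such that $W^{(f)}U\in{\bf D}_g^l$ and $W^{(g)}U^{-1}\in{\bf D}_f^m$, where $(XU)_j:=\sum_iu_{ij}X_i$ (Theorem 4.5).
\item[(c)] Conditions (ii) and (iii) below are equivalent. When $m=l=1$, the requirement of a hereditary extension is automatic (Theorem 5.1).
\end{enumerate}

\begin{theorem}\label{popescu}
Let $f$ and $g$ be positive regular polynomials in $n\geq2$ indeterminates, let $m,l\geq1$, and fix $p>\max\{3,n,m\deg f,l\deg g\}$. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] the domains $\Int{\bf D}_f^m(\CC^p)$ and $\Int{\bf D}_g^l(\CC^p)$ in $\CC^{np^2}$ are biholomorphic;
\item[(ii)] ${\bf D}_f^m(\cH)$ and ${\bf D}_g^l(\cH)$ are free biholomorphic equivalent;
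\item[(iii)] there is a unital completely isometric isomorphism from $\cA_n({\bf D}_f^m)$ onto $\cA_n({\bf D}_g^l)$ which has completely contractive hereditary extension.
\end{enumerate}
\end{theorem}

\begin{proof}
By (a) and (c), it is enough to prove that (i) implies (ii). Let $\Lambda$, $L$, and $E_\pm$ be given by Theorem \ref{circular}(i), applied to $\Omega_f^m$ and $\Omega_g^l$.

We first show that $E_-=0$. If $X_iX_j=0$ for all $i,j$, then Lemma \ref{interior} shows that $X\in\Omega_f^m$ if and only if $m\sum_ia_iX_iX_i^*<I$. In particular, the set $\{v\in\CC^n:\ v\otimes e_{12}\in\Omega_f^m(2)\}$ is an ellipsoid. Since $2\leq p/2$, this ellipsoid is the product of its intersections with $E_+$ and $E_-$. Hence $E_+=0$ or $E_-=0$.

Suppose that $E_+=0$. Choose nonzero vectors $v,w\in\CC^n$ such that $Lv$ and $Lw$ are orthogonal for the inner product determined by the linear coefficients of $g$. The set of all $(\lambda,\mu)\in\CC^2$ such that
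$$
\lambda v\otimes e_{12}+\mu w\otimes e_{13}\in\Omega_f^m(3)
$$
is an ellipsoid. Applying $\Lambda$, we see that it is also the set of all $(\lambda,\mu)$ such that
$$
\lambda Lv\otimes e_{21}+\mu Lw\otimes e_{31}\in\Omega_g^l(3).
$$
The latter set is a product of two discs, which is a contradiction. Hence $E_-=0$, and there is $U\in GL_n$ such that
\begin{equation}\label{U}
\Omega_f^m(k)U=\Omega_g^l(k),\qquad k\leq p.
\end{equation}

Next we extend \eqref{U} to all $k$. Write $(1-f)^{-m}=\sum_\alpha b_\alpha Z_\alpha$. For $x_1,\ldots,x_N\in\CC^n$, set
$$
B_N^f(x_1,\ldots,x_N):=\sum_{\alpha=(i_1,\ldots,i_N)}b_\alpha\,|x_{1,i_1}\cdots x_{N,i_N}|^2,
$$
with $B_0^f:=1$, and define $B_N^g$ from $(1-g)^{-l}$ in the same way. Let $N\leq p-1$, and consider the weighted shift $X:=\sum_{j=1}^Nx_j\otimes e_{j-1,j}$ on $\CC^{N+1}$, with indices $0,\ldots,N$. The map $\Phi_{f,X}$ is nilpotent and preserves the diagonal matrices.

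Let $K$ be a positive definite diagonal matrix. By Lemma \ref{interior} and \eqref{XK}, we have $X_K\in\Omega_f^m(N+1)$ if and only if $K=\sum_\alpha b_\alpha X_\alpha\Delta X_\alpha^*$ for some diagonal $\Delta>0$. In that case,
$$
K_{NN}=\Delta_{NN}\quad\text{ and }\quad K_{00}=\sum_{j=0}^N\Delta_{jj}B_j^f(x_1,\ldots,x_j).
$$
Therefore $B_N^f(x_1,\ldots,x_N)$ is the infimum of $K_{00}/K_{NN}$ over all such $K$. Since $(XU)_K=X_KU$, relation \eqref{U} implies
\begin{equation}\label{BN}
B_N^f(x_1,\ldots,x_N)=B_N^g(x_1U,\ldots,x_NU),\qquad N\leq p-1.
\end{equation}

In the free algebra on $n^2$ indeterminates $Y_{ij}$, define
$$
\widehat f:=f(Y_{11},\ldots,Y_{nn}),\qquad \widehat g:=g(Y_1',\ldots,Y_n'),\qquad\text{where } Y_s':=\sum_{i,j}u_{is}\bar u_{js}Y_{ij}.
$$
Regard the homogeneous parts of degree $N$ of $(1-\widehat f)^{-m}$ and $(1-\widehat g)^{-l}$ as $N$-linear forms on $M_n$. The two sides of \eqref{BN} are their values at the matrices $[x_{s,i}\bar x_{s,j}]_{i,j}$, $s=1,\ldots,N$. Matrices of this form span $M_n$, so the two series agree in degrees at most $p-1$. The same is then true of their inverses, which are polynomials of degree at most $p-1$. Hence $(1-\widehat f)^m=(1-\widehat g)^l$. Substituting for $Y_{ij}$ the linear map $K\mapsto X_iKX_j^*$, we obtain
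\begin{equation}\label{identity}
(\id-\Phi_{f,X})^m=(\id-\Phi_{g,XU})^l
\end{equation}
for all $X\in M_k^n$ and all $k$.

The spectral radius of a positive map on $M_k$ is an eigenvalue. Also, $c\mapsto r(\Phi_{f,cX})$ is continuous and nondecreasing on $[0,1]$, and vanishes at $0$. So $r(\Phi_{f,X})<1$ if and only if $\id-\Phi_{f,cX}$ is invertible for all $c\in[0,1]$. By \eqref{identity} and Lemma \ref{interior}, relation \eqref{U} holds for all $k$.

Finally, let $W^{[N]}$ be the compression of $W^{(f)}$ to the tensors of degree at most $N$. This subspace is co-invariant, so $W^{[N]}$ is a nilpotent matrix point of ${\bf D}_f^m$. Apply \eqref{param} with $X=W^{[N]}$ and $\Delta=(\id-\Phi_{f,X})^m(I)+\epsilon I$, and let $\epsilon\to0$. We see that $W^{[N]}$ is a limit of points of $\Omega_f^m$. Hence $W^{[N]}U\in{\bf D}_g^l$.

The tuples $W^{[N]}$, extended by zero, are bounded and converge to $W^{(f)}$ in the strong-$*$ topology. Since $g$ is a polynomial, it follows that $W^{(f)}U\in{\bf D}_g^l$. By symmetry, $W^{(g)}U^{-1}\in{\bf D}_f^m$. Now (b) gives (ii).
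\end{proof}

\end{document}
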